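# Rapid mixing of non-reciprocal fermions at every nonzero interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions with balanced non-reciprocal gain and loss have a dark mode and relax algebraically. Numerical work on short chains suggested that this behavior survives weak interactions and ends at a dissipative phase transition. We prove that the transition sits exactly at zero interaction. For every nonzero interaction, however weak or strong, the relative entropy to the steady state decays exponentially from any initial state, at a rate independent of the chain length. The many-body gap is therefore open in the thermodynamic limit, local observables relax exponentially, and the mixing time is at most logarithmic in the length, for periodic and open boundaries alike. We also prove that the gap opens quadratically in the interaction, and give its exact amplitude.

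---

*Introduction –* Reservoirs that couple to pairs of neighboring sites can make quantum dynamics non-reciprocal [1]. They can also leave one momentum undamped, which gives algebraic relaxation on a ring and a damping front on an open chain [2]. Whether this criticality survives interactions is a many-body question. In spin chains with loss alone it does survive [3,4], with logarithmic corrections [5].

Soares, Brunelli and Schirò [6] posed the question for fermions with hopping $J$, interaction $\Delta$, and non-reciprocal gain as well as loss. On rings of up to 16 sites they found a gap that grows quadratically at small $\Delta$ and rises quickly near $\Delta\sim J$. They also found relaxation compatible with a power law for $\Delta<J$. They read these data as evidence for an interaction-driven transition. Earlier, Wang, Wang and Wang [7] had computed the second-order self-energy of a single dissipative quasiparticle, and noted that it gives the dark mode a decay rate of order $\Delta^2$. That expansion is made around a gapless generator, with no bound on higher orders or on the sectors with many quasiparticles. Neither work controls the thermodynamic limit.

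Relaxation that needs both a Hamiltonian and a degenerate dissipator is the subject of hypocoercivity [8]. Its quantum versions [9–11] work with Hilbert-space norms, and recently gave an $O(L^3)$ mixing bound for a partially damped Heisenberg chain of length $L$ [11]. Entropy decay beyond detailed balance has been studied for finite systems [12]. We know of no result that gives a size-independent rate for the present model.

In this work we prove such a rate, in relative entropy and for all $\Delta\ne0$. This excludes a power-law phase at weak coupling and a closing of the gap at any finite coupling. We then prove that, as $\Delta\to0$, the self-energy of Ref. [7] gives the true many-body gap. The proofs are in the End Matter and the Supplemental Material (SM).

*Model and Setup –* The Hamiltonian of Ref. [6] is $H=H_0+\Delta U$, with

$$H_0=-\frac J2\sum_j\big(c_j^\dagger c_{j+1}+{\rm h.c.}\big),\qquad U=\sum_jn_jn_{j+1}.\tag{1}$$

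The state obeys

$$\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\sum_K\Big(K\rho K^\dagger-\tfrac12\{K^\dagger K,\rho\}\Big),\tag{2}$$

where $K$ runs over the loss operators $\sqrt\kappa\,(c_j+e^{i\phi}c_{j+1})$ and the gain operators $\sqrt\Gamma\,(c_j^\dagger+e^{i\theta}c^\dagger_{j+1})$. We work on the critical line $\theta=-\phi$, where the transition was reported, with arbitrary $\phi$ and $\Gamma,\kappa>0$. The jump operators are then

$$\sqrt\kappa\,\ell_j,\qquad\sqrt\Gamma\,\ell_j^\dagger,\qquad\ell_j=c_j+e^{i\phi}c_{j+1}.\tag{3}$$

For periodic boundary conditions (PBC) we take $L\ge5$. For open boundary conditions (OBC) we keep the edge reservoirs of Ref. [6], so that $j=0,\dots,L$ in Eq. (3), with $c_0=c_{L+1}=0$. We write

$$\gamma=\Gamma+\kappa,\quad\nu=\Gamma/\gamma,\quad\nu_{\rm m}=\min(\nu,1-\nu),\quad\Lambda=|J|+|\Delta|+\gamma .$$

The product state $\sigma\propto(\Gamma/\kappa)^N$, where $N=\sum_jn_j$, has density $\nu$ and is stationary for every $\Delta$ [6]. We measure the distance to it by $S(\rho\|\sigma)={\rm tr}\,\rho(\ln\rho-\ln\sigma)$. The dissipative gap $\delta_L$ is the smallest value of $-{\rm Re}\,\lambda$ among the eigenvalues $\lambda$ of $\mathcal L$ on traceless operators, in all symmetry sectors.

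*Non-Interacting Limit –* For $\Delta=0$ and PBC, the excitations above $\sigma$ are free particles and holes. Measure momentum from the dark mode, $k=\pi-\phi+p$, and energy from that mode's energy. A particle then evolves as $e^{-\zeta(p)t}$ and a hole as $e^{-\bar\zeta(p)t}$, where

$$\zeta(p)=\gamma(1-\cos p)+iJ[\cos(p-\phi)-\cos\phi].\tag{4}$$

The gap is $\delta^0_L=\min_p\gamma(1-\cos p)\le\pi^2\gamma/2L^2$, with the minimum over allowed momenta. Starting from the empty infinite chain, the density approaches $\nu$ as $t^{-1/2}$ [6].

*Interaction-induced dissipative transition –* Our main result holds at any coupling.

**Result 1.** *There is a constant $c_\nu>0$, depending only on $\nu$, such that for all $J,\Delta,\gamma,\phi,L$, both boundary conditions, and every initial state,*

$$S(\rho_t\|\sigma)\le2e^{-\alpha t}S(\rho_0\|\sigma),\qquad\alpha=c_\nu\,\frac{\gamma\,\Delta^2}{(|J|+|\Delta|+\gamma)^2}.\tag{5}$$

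Pinsker's inequality and $S(\rho_0\|\sigma)\le L\ln(1/\nu_{\rm m})$ turn this into

$$\|\rho_t-\sigma\|_1\le2\sqrt{L\ln(1/\nu_{\rm m})}\;e^{-\alpha t/2}.\tag{6}$$

For $\Delta\neq0$ the steady state is therefore unique, and it is reached in a time $O(\alpha^{-1}\ln L)$. Density matrices span all operators, so Eq. (6) also gives

$$\delta_L\ge\alpha/2\qquad\text{for every }L.\tag{7}$$

For local observables the dependence on $L$ disappears. If $O$ is parity-even and acts on $r$ consecutive sites, then (End Matter)

$$\big|{\rm tr}\,O(\rho_t-\sigma)\big|\le C_\nu\|O\|\sqrt{r+\Lambda t}\;e^{-\alpha t/2}.\tag{8}$$

Equation (8) covers the density and the current after the quench from the empty state studied in Ref. [6]. At $\Delta\neq0$, any power law in these quantities is a transient. A gap alone would not imply this, because the Hilbert-space distance between the empty state and $\sigma$ grows exponentially with $L$.

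The mechanism is a local identity:

$$\big[\ell_{j-2}^\dagger,\{\ell_{j-2},[\ell_j,H]\}\big]=\Delta\,c_j.\tag{9}$$

The reservoirs couple only to the combinations $\ell_j$, which miss the dark mode. One commutator with the interaction and two with the jump operators recover $c_j$ itself, while the hopping drops out. In the SM we use Eq. (9) to show that the entropy produced during a time of order $1/\Lambda$ controls the Dirichlet form of fictitious on-site reservoirs. That form in turn controls $S(\rho\|\sigma)$.

The average over time is essential. The instantaneous entropy production does not involve $H$, so Eq. (5) with prefactor 1 would also hold for the gapless dissipator alone, which is impossible.

Our second result describes the transition at $\Delta=0$. Define

$$\Sigma=2\nu(1-\nu)\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{dp\,dq}{(2\pi)^2}\,\frac{(\cos p-\cos q)^2}{\zeta(p)+\zeta(q)+\bar\zeta(p+q)},\qquad A={\rm Re}\,\Sigma.\tag{10}$$

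The integrand is bounded by $2/\gamma$ and has positive real part almost everywhere, so $0<A<\infty$. At $\nu=1/2$, $-\Delta^2\Sigma$ is the self-energy of Ref. [7] at the dark momentum.

**Result 2.** *Fix $J,\Gamma,\kappa,\phi$ and take PBC. Let $\Delta\to0$ and $L\to\infty$ in any way that keeps $\delta_L^0/\Delta^2$ bounded. Then*

$$\delta_L=\delta_L^0+A\Delta^2+o(\Delta^2).\tag{11}$$

This includes taking the thermodynamic limit first, in which case the gap is asymptotic to $A\Delta^2$. The proof gives more. At times of order $\Delta^{-2}$, the full many-body propagator converges in norm to that of free particles and holes, each with the extra decay rate $A\Delta^2$. The free dynamics of parity-even perturbations of $\sigma$ is thus cut off on the scale $(2A\Delta^2)^{-1}$.

At fixed $J,\Gamma,\kappa,\phi$, the rate in Eq. (5) has the optimal order in $\Delta$ at both ends. At weak coupling this follows from Eq. (11). At strong coupling $\alpha\to c_\nu\gamma$, and no rate above $17\gamma$ is possible (End Matter).

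*Dynamics under OBC –* The free open chain mixes slowly even where its spectrum is gapped [2,13]. To see this, take a wave packet at the dark momentum with envelope $\sin[\pi j/(L+1)]$. Up to a phase, the one-body evolution changes it at a rate $O(\Lambda/L)$. Starting from the empty chain, some mode occupation therefore differs from $\nu$ by at least $\nu/4$ for a time proportional to $L/\Lambda$.

By Eq. (6), any $\Delta\ne0$ reduces the mixing time from at least linear to at most logarithmic in $L$. The linear delay associated with the Liouvillian skin effect is therefore unstable to interactions. By Eq. (8), the time needed to relax a local observable is bounded independently of its distance from the edges. This agrees with the observation in Ref. [6] that the traveling density bump dies out in the bulk once interactions are present.

*Conclusions –* On the line $\theta=-\phi$, the chain is gapless only at $\Delta=0$. Everywhere else it mixes rapidly, and the gap opens as $A\Delta^2$. The level crossing found near $\Delta\sim J$ in Ref. [6] is compatible with our results. It involves modes whose decay rates stay bounded away from zero, so it cannot separate algebraic from exponential relaxation.

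We have not optimized $c_\nu$ or quantified the error in Eq. (11). The proofs use the product form of $\sigma$, so they do not cover the current-carrying steady states at $\theta\ne-\phi$.

## End Matter

*Relaxation of Local Observables –* We derive Eq. (8) from Eq. (6) by a light-cone argument, following the idea of Ref. [14]. We may take $O$ Hermitian and $c_\nu\le1$.

Let $O_t^{(m)}$ be the Heisenberg evolution of $O$ under those bond and edge terms that are supported within distance $m$ of its support. Set $d_m(t)=\|O_t^{(m+1)}-O_t^{(m)}\|$. The terms added in going from $m$ to $m+1$ have total norm at most $v=C\Lambda$. They annihilate $O_t^{(m-1)}$, which is even and has disjoint support.

Duhamel's formula gives $d_m(t)\le v\int_0^td_{m-1}$, and $d_0\le2\|O\|$. Hence the full evolution $O_t$ satisfies

$$\|O_t-O_t^{(m)}\|\le2\|O\|\sum_{i\ge m}\frac{(vt)^i}{i!}\le2\|O\|e^{evt-m}.\tag{12}$$

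Choose $m=\lceil(ev+\alpha)t\rceil$. If the sites within distance $m+1$ cover the system, then $L\le r+2m+2$, and Eq. (6) gives Eq. (8).

Otherwise these sites form an interval. The open chain on that interval has the same $O_t^{(m)}$ as the original system. By Eq. (12), the two full evolutions differ by at most $4\|O\|e^{-\alpha t}$. Applying Eq. (6) to the open chain, whose length is at most $r+2m+2$, proves Eq. (8).

*Upper Bound on the Rate –* We use the norm of SM Sec. I. The operator $X=(N-\nu L)\sigma$ commutes with $H$ and contains two excitations, so $\|\mathcal LX\|_\sigma\le4\gamma\|X\|_\sigma$. Thus $\|e^{t\mathcal L}X\|_\sigma\ge\|X\|_\sigma/2$ at $t=1/(8\gamma)$.

For traceless Hermitian $Y$ commuting with $N$, one has $S(\sigma+\epsilon Y\|\sigma)=\epsilon^2\|Y\|_\sigma^2/2+O(\epsilon^3)$. Any rate in Eq. (5) must then satisfy $1/4\le2e^{-\alpha/(8\gamma)}$, which forces $\alpha<17\gamma$.

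---

# Supplemental Material

We assume $\Delta\ne0$, since at $\Delta=0$ Eq. (5) follows from monotonicity of the relative entropy. In Secs. I–III, $C$ denotes constants that depend only on $\nu$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for Schatten norms, and set

$$z=\frac\nu{1-\nu},\quad s=\sqrt{\nu(1-\nu)},\quad\tilde n_j=n_j-\nu,\quad P=(-1)^N,\quad\Phi_t=e^{t\mathcal L}.$$

## I. The Lindbladian in Liouville Fock Space

We use third quantization [15], with $\sigma$ as the vacuum. Write an operator of definite parity as $X=O\sigma P^{|O|}$, where $|O|\in\{0,1\}$ is that parity. Extend this correspondence linearly, and define

$$\langle X,X'\rangle={\rm tr}(\sigma O^\dagger O'),\qquad\|X\|_\sigma^2=\langle X,X\rangle.$$

An orthonormal basis is obtained by taking for $O$ the ordered products over sites of $1$, $c_j^\dagger/\sqrt{1-\nu}$, $c_j/\sqrt\nu$ and $\tilde n_j/s$. Define

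$$\begin{aligned}a_{j+}X&=\sqrt{1-\nu}\,(c_jX-zXc_j)P,&a_{j+}^\dagger X&=\sqrt{1-\nu}\,\{c_j^\dagger,X\}P,\\a_{j-}X&=\sqrt\nu\,(c_j^\dagger X-z^{-1}Xc_j^\dagger)P,&a^\dagger_{j-}X&=\sqrt\nu\,\{c_j,X\}P.\end{aligned}\tag{S1}$$

These obey canonical anticommutation relations. Since $c_j\sigma=z\sigma c_j$, their vacuum is $\sigma$. The four site factors above are created by $1$, $a^\dagger_{j+}$, $a^\dagger_{j-}$ and $a^\dagger_{j+}a^\dagger_{j-}$. Our basis is thus the occupation basis, and $a^\dagger_{j\mu}$ is the adjoint of $a_{j\mu}$. We write $\mathcal N=\mathcal N_++\mathcal N_-$ for the number of excitations.

Let $\partial_v$ act on $O$ as the graded commutator, $\partial_vO=vO-(-1)^{|v||O|}Ov$. Then

$$a_{j+}=\sqrt{1-\nu}\,\partial_{c_j},\qquad a_{j-}=\sqrt\nu\,\partial_{c_j^\dagger},\qquad[H,X]=\partial_HX.$$

By the graded Jacobi identity, $v\mapsto\partial_v$ preserves graded commutators. For local $v$, $\partial_v$ is a polynomial in the $a,a^\dagger$ on the support of $v$. It has the parity of $v$ and annihilates the vacuum.

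Define $b_{j\pm}=a_{j\pm}+e^{\pm i\phi}a_{j+1,\pm}$, which is Eq. (S1) with $\ell_j$ in place of $c_j$. Then

$$\gamma b_{j+}^\dagger b_{j+}X=\kappa[\ell_j^\dagger,\ell_jX-zX\ell_j],\qquad\gamma b_{j-}^\dagger b_{j-}X=\Gamma[\ell_j,\ell_j^\dagger X-z^{-1}X\ell_j^\dagger].$$

Expanding the commutators shows that

$$\mathcal L=-i\partial_H-D,\qquad D=\frac\gamma2\sum_{j,\mu}b_{j\mu}^\dagger b_{j\mu}.\tag{S2}$$

Because $[H,\sigma]=0$, the map $\partial_H$ is self-adjoint. For $X_t=\Phi_tX$ we get $\partial_t\|X_t\|_\sigma^2=-2\langle X_t,DX_t\rangle$. So $\Phi_t$ is a contraction, and

$$\int_0^\infty\|D^{1/2}X_t\|_\sigma^2\,dt\le\tfrac12\|X\|_\sigma^2.\tag{S3}$$

The Hilbert-space adjoint $\mathcal L^*$ is the same model with $H\to-H$.

## II. Recovering On-Site Operators from the Jump Operators

### A. An exact representation

We have

$$[\ell_j,U]=c_j(n_{j-1}+n_{j+1})+e^{i\phi}c_{j+1}(n_j+n_{j+2}).$$

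Only the term $c_jn_{j-1}$ overlaps $\ell_{j-2}$, so $\{\ell_{j-2},[\ell_j,U]\}=e^{i\phi}c_{j-1}c_j$. The commutator of $\ell_{j-2}^\dagger$ with this operator is $c_j$. The hopping contributes a scalar to the anticommutator, and Eq. (9) follows. It holds for all $j$ under PBC, and for $2\le j\le L$ under OBC. The remaining open-chain site has $c_1=e^{-i\phi}\ell_0$.

Set $b=b_{j+}$, $g=[b,\partial_U]$ and $b'_\pm=b_{j-2,\pm}$. Applying $v\mapsto\partial_v$ to the identity gives

$$s\,a_{j+}=[b'_-,\{b'_+,g\}]=b'_-b'_+\,g+b'_-g\,b'_+-\{b'_+,g\}\,b'_-.\tag{S4}$$

In the last two terms a $b$ operator acts first. We now use the dynamics to treat the first term.

With $\mathcal L_0=-i\partial_{H_0}-D$, we have $[\mathcal L,b]=[\mathcal L_0,b]+i\Delta g$. For any superoperator $B$,

$$\frac d{du}\big(\Phi_uBX_{T-u}\big)=\Phi_u[\mathcal L,B]X_{T-u}.$$

Take $0<\tau\le\min(T,1/\Lambda)$, and let $w(u)=6u(\tau-u)/\tau^3$ and $\hat w(u)=\int_u^\tau w$. Integrate by parts twice, once with $B=b$ and weight $w$, and once with $B=g$ and weight $\hat w$. This gives

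$$gX_T=\frac i\Delta\int_0^\tau\Phi_u\big(w'b+w[\mathcal L_0,b]\big)X_{T-u}\,du-\int_0^\tau\hat w\,\Phi_u[\mathcal L,g]X_{T-u}\,du.\tag{S5}$$

The commutator $[\mathcal L_0,b]$ is a combination of $b_{j-1,+}$, $b_{j+}$ and $b_{j+1,+}$ with coefficients at most $C\Lambda$. For $D$ this follows from Eq. (S2). For the hopping it follows from $[H_0,\ell_j]=\frac J2(\ell_{j-1}+\ell_{j+1})$. At an open end one uses $[H_0,\ell_L]=\frac J2(\ell_{L-1}-e^{i\phi}\ell_L)$ instead.

The commutator $[\mathcal L,g]$ is an odd polynomial on the sites $j-2,\dots,j+3$, with coefficients at most $C\Lambda$. It annihilates the vacuum, so each of its normal-ordered monomials ends in an annihilation operator.

The flavor $\mu=-$ is treated in the same way, using the adjoint of Eq. (9). We conclude that $a_{j\mu}X_T$ is a sum of at most $C$ terms of three types:

$$Mb_{i\mu'}X_T,\qquad\frac1{\Delta\tau^2}\int_0^\tau\!\beta(u)\,M\Phi_ub_{i\mu'}X_{T-u}\,du,\qquad\Lambda\int_0^\tau\!\beta(u)\,M\Phi_uM'a_{i\mu'}X_{T-u}\,du.\tag{S6}$$

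Here $|i-j|\le3$ and $|\beta|\le C$. The factors $M,M'$ are even polynomials in the $a,a^\dagger$ within distance 3 of $j$, with coefficients at most $C$.

### B. Averaging over time

Let $F(t)=\sum_{j,\mu}\|a_{j\mu}X_t\|_\sigma^2$ and $E(t)=\sum_{j,\mu}\|b_{j\mu}X_t\|_\sigma^2$. Take norms in Eq. (S6), use the Cauchy–Schwarz inequality and $\Lambda\tau\le1$, and sum over $j$:

$$F(T)\le C\Big[E(T)+\frac1{\Delta^2\tau^3}\int_{T-\tau}^TE\,dt+\Lambda\int_{T-\tau}^TF\,dt\Big].\tag{S7}$$

Now put $\tau=T/2$, multiply by $T^2$, and integrate over $0<T\le\tau_0$, where $\tau_0\le1/\Lambda$. We use $\tau_0^2\le\Delta^{-2}$, $\int_t^{2t}dT/T=\ln2$ and $\int_t^{2t}T^2dT\le\frac73\tau_0t^2$. The result is

$$\int_0^{\tau_0}t^2F\,dt\le\frac C{\Delta^2}\int_0^{\tau_0}E\,dt+C\Lambda\tau_0\int_0^{\tau_0}t^2F\,dt.$$

Choose $\tau_0=c_1/\Lambda$, with $c_1=c_1(\nu)\le1$ so small that $Cc_1\le1/2$. Then

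$$\int_0^{\tau_0}t^2F(t)\,dt\le\frac C{\Delta^2}\int_0^{\tau_0}E(t)\,dt.\tag{S8}$$

This step applies to any nonnegative continuous functions $F,E$ that satisfy Eq. (S7).

## III. Decay of the Relative Entropy

By continuity we may assume $\rho_0\ge\epsilon\sigma$ for some $\epsilon>0$. The evolution preserves this inequality. Write $\xi=\sqrt{\rho_t}$, and define

$$\nabla_vY=\sqrt{1-\nu}\,vY-\sqrt\nu\,Yv,\qquad f_j=\|\nabla_{c_j}\xi\|_2^2,\qquad e_j=\|\nabla_{\ell_j}\xi\|_2^2.$$

In this section $F=\sum_jf_j$ and $E=\sum_je_j$. We show that the entropy production controls $E$, that $F$ controls the entropy, and that this nonlinear pair also satisfies Eq. (S7).

### A. Entropy production

The following comparison is standard [16]. The Hamiltonian does not contribute to $\partial_tS$. In an eigenbasis of $\rho_t$, with eigenvalues $p_n$,

$$-\partial_tS(\rho_t\|\sigma)=\sum_{j,m,n}|(\ell_j)_{mn}|^2(\kappa p_n-\Gamma p_m)\ln\frac{\kappa p_n}{\Gamma p_m}\ge4\gamma E.\tag{S9}$$

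We used $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$.

### B. Logarithmic Sobolev inequality

We claim that every state satisfies

$$S(\rho\|\sigma)\le\frac{16}{\nu_{\rm m}}\,Q_L(\sqrt\rho),\qquad Q_L(Y)=\sum_{j=1}^L\|\nabla_{c_j}Y\|_2^2.\tag{S10}$$

Note that $Q_L(\xi)=F$. Fermionic inequalities of this kind go back to Ref. [17]. To obtain the form we need, we adapt the qubit induction of Ref. [18].

*One site.* Let $m\ge0$ be a $2\times2$ matrix with ${\rm tr}\,m^2=1$, and let $\sigma_1={\rm diag}(1-\nu,\nu)$. Put $y={\rm tr}\,m\sqrt{\sigma_1}\in[0,1]$. Then

$$S(m^2\|\sigma_1)\le{\rm tr}\,(m^2-\sigma_1)^2\sigma_1^{-1}\le\frac4{\nu_{\rm m}}\|m-\sqrt{\sigma_1}\|_2^2\le\frac8{\nu_{\rm m}}(1-y^2).$$

Moreover $1-y^2=(\sqrt{1-\nu}\,m_{11}-\sqrt\nu\,m_{00})^2+2|m_{01}|^2\le2Q_1(m)$. This is Eq. (S10) for $L=1$.

*Splitting the entropy.* Use the Jordan–Wigner representation $c_j=c_j'\otimes1$ for $j<L$ and $c_L=P'\otimes|0\rangle\langle1|$. Primes refer to the first $L-1$ sites. By continuity take $\xi>0$, and write $\xi=\sum_{x,y}\xi_{xy}\otimes|x\rangle\langle y|$.

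Let $m(p)$ be the $2\times2$ matrix with entries $\|\xi_{xy}\|_p$. It is positive definite by Hölder's inequality. King's inequality [19] states that ${\rm tr}\,\xi^p\le{\rm tr}\,m(p)^p$ for $\xi\ge0$ and $p\ge2$. Equality holds at $p=2$.

Set $m=m(2)$ and $\rho_{xy}=\xi_{xy}^\dagger\xi_{xy}/m_{xy}^2$, omitting blocks that vanish. Differentiating King's inequality at $p=2$ gives

$${\rm tr}\,\rho\ln\rho\le{\rm tr}\,m^2\ln m^2+\sum_{x,y}m_{xy}^2\,{\rm tr}\,\rho_{xy}\ln\rho_{xy}.$$

The marginal of $\rho$ on the first $L-1$ sites is $\sum m_{xy}^2\rho_{xy}$. Its marginal on site $L$ has the same diagonal as $m^2$. Hence

$$S(\rho\|\sigma)\le S(m^2\|\sigma_1)+\sum_{x,y}m_{xy}^2S(\rho_{xy}\|\sigma').\tag{S11}$$

*Splitting the quadratic form.* The terms $j<L$ of $Q_L(\xi)$ add up to $\sum_{x,y}Q_{L-1}(\xi_{xy})$. The term $j=L$ is

$$m_{10}^2+\|\sqrt{1-\nu}\,P'\xi_{11}-\sqrt\nu\,\xi_{00}P'\|_2^2\ge Q_1(m).$$

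We also have $Q(|Y|)+Q(|Y^\dagger|)\le Q(Y)+Q(Y^\dagger)$ for any $Y$. To see this, insert a singular value decomposition $Y=\sum_ay_a|u_a\rangle\langle v_a|$ and expand the squares. Only the cross terms differ, and the right side minus the left side equals

$$2s\sum_{j,a,b}y_ay_b\,\big|\langle u_b|c_j|u_a\rangle-\langle v_b|c_j|v_a\rangle\big|^2\ge0.$$

Therefore $Q_L(\xi)\ge Q_1(m)+\sum_{x,y}m_{xy}^2Q_{L-1}(\sqrt{\rho_{xy}})$. Together with Eq. (S11), this proves Eq. (S10) by induction.

### C. Three estimates on test operators

We will test Eq. (S6), with $X_t=\rho_t$, against bounded operators $O$. Define

$$(O,X)={\rm tr}(OXP),\qquad|O|_t^2={\rm tr}\,\rho_t(O^\dagger O+OO^\dagger)=\|O\xi\|_2^2+\|\xi O\|_2^2.$$

Let $F_j=\sum_{|i-j|\le3}f_i$ and $E_j=\sum_{|i-j|\le3}e_i$.

**(i) Annihilation operators.** For $v=c_i$ or $v=\ell_i$, put

$$Z_v=(1-\nu)v\rho-\nu\rho v=\sqrt{1-\nu}\,(\nabla_v\xi)\xi+\sqrt\nu\,\xi(\nabla_v\xi).$$

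By Eq. (S1), $a_{i+}\rho=Z_{c_i}P/\sqrt{1-\nu}$ and $a_{i-}\rho=-Z_{c_i}^\dagger P/\sqrt\nu$. The same holds for $b_{i\pm}$ with $Z_{\ell_i}$. The Cauchy–Schwarz inequality gives

$$|(O,a_{i\mu}\rho_t)|\le C|O|_t\sqrt{f_i(t)},\qquad|(O,b_{i\mu}\rho_t)|\le C|O|_t\sqrt{e_i(t)}.$$

**(ii) Time evolution.** Let $\Phi_u^\dagger$ be the Heisenberg evolution. Then $(O,\Phi_uX)=(O',X)$ with $O'=P\Phi_u^\dagger(PO)$.

The map $\Phi_u^\dagger$ is unital and completely positive, and it commutes with conjugation by $P$. The Kadison–Schwarz inequality therefore gives $O'^\dagger O'\le\Phi_u^\dagger(O^\dagger O)$ and $O'O'^\dagger\le\Phi_u^\dagger(OO^\dagger)$. Hence

$$\|O'\|\le\|O\|,\qquad|O'|_{t-u}\le|O|_t.$$

**(iii) Local factors.** Let $B,B'$ be monomials of bounded degree in the $c_i,c_i^\dagger$ with $|i-j|\le3$. We have

$$c_i\xi=z^{1/2}\xi c_i+\frac{\nabla_{c_i}\xi}{\sqrt{1-\nu}},\qquad c_i^\dagger\xi=z^{-1/2}\xi c_i^\dagger-\frac{(\nabla_{c_i}\xi)^\dagger}{\sqrt\nu}.$$

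Moving a monomial through $\xi$ thus costs a bounded factor and an error of Hilbert–Schmidt norm at most $C\sqrt{F_j}$. It follows that

$$|BOB'|_t\le C\Big(|O|_t+\|O\|\sqrt{F_j(t)}\Big).\tag{S12}$$

In an even polynomial $M$, the factors $P$ of Eq. (S1) cancel in pairs. So $(O,MX)=(O',X)$, where $O'$ is a bounded combination of terms $BOB'$. This $O'$ obeys the bound (S12), and $\|O'\|\le C\|O\|$.

### D. Choice of the test operator

Fix a site $j$ and a time $T$. Write $\rho=\rho_T$, $c=c_j$, $n=n_j$ and $\bar n=1-n$. Resetting this site produces the state

$$\rho'=(1-\nu)(\bar n\rho\bar n+c\rho c^\dagger)+\nu(n\rho n+c^\dagger\rho c).$$

It satisfies $(1-\nu)c\rho'=\nu\rho'c$. Hence $\xi'=\sqrt{\rho'}$ has $\nabla_c\xi'=0$, and $f_j\le2\|\xi-\xi'\|_2^2$.

By the Fuchs–Caves theorem [20], there is a projective measurement $\{\pi_a\}$ whose outcome probabilities $p_a,p_a'$ in $\rho,\rho'$ satisfy $\sum_a\sqrt{p_ap_a'}=\|\xi\xi'\|_1$. Define

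$$O_j=\sum_a\frac{p_a-p_a'}{p_a+p_a'}\,\pi_a,\qquad h_j={\rm tr}\,O_j(\rho-\rho')=\sum_a\frac{(p_a-p_a')^2}{p_a+p_a'}.$$

Then $\|O_j\|\le1$ and $|O_j|_T^2\le2h_j$. Hölder's inequality gives $\|\xi\xi'\|_1^2\le{\rm tr}\,\xi\xi'$, so

$$h_j\ge2\big(1-\|\xi\xi'\|_1\big)\ge1-{\rm tr}\,\xi\xi'=\tfrac12\|\xi-\xi'\|_2^2\ge\tfrac14f_j(T).\tag{S13}$$

Let $G=[c^\dagger,Z_c]$. Expanding gives $G=\rho-\rho'-\bar n\rho n$ and $nG\bar n=n\rho\bar n$. So $\rho-\rho'$ is the Hermitian part of $G+nG\bar n$, and

$$h_j=\sqrt{1-\nu}\;{\rm Re}\,(\tilde O_j,a_{j+}\rho_T),\qquad\tilde O_j=[O_j+\bar nO_jn,\,c^\dagger].\tag{S14}$$

Put $y_j=\sqrt{h_j}+\sqrt{F_j(T)}$. We have $\|\tilde O_j\|\le4$, and Eq. (S12) gives $|\tilde O_j|_T\le Cy_j$. By Eq. (S13), $\sum_jy_j^2\le C\sum_jh_j$.

### E. Proof of Result 1

Insert Eq. (S6) into Eq. (S14). Move $M$ onto the test operator by (iii) at time $T$. Then move $\Phi_u$ by (ii), and $M'$ by (iii) at time $T-u$. Finally apply (i). This gives

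$$h_j\le Cy_j\Big[\sqrt{E_j(T)}+\frac1{|\Delta|\tau^2}\int_{T-\tau}^T\!\sqrt{E_j}\,dt+\Lambda\int_{T-\tau}^T\!\sqrt{F_j}\,dt\Big]+C\Lambda\int_{T-\tau}^T\!F_j\,dt.$$

Sum over $j$ and use $y_jx\le\epsilon y_j^2+x^2/4\epsilon$. For small $\epsilon=\epsilon(\nu)$, the term $\sum_jy_j^2$ is absorbed into $\sum_jh_j$. Since $F(T)\le4\sum_jh_j$ and $\Lambda\tau\le1$, we obtain Eq. (S7) for the present $F$ and $E$. Equation (S8) follows.

Write $S(t)=S(\rho_t\|\sigma)$, which is nonincreasing. Equations (S10), (S8) and (S9) give, in turn,

$$\frac{\tau_0^3}3S(\tau_0)\le C\int_0^{\tau_0}t^2F\,dt\le\frac C{\Delta^2}\int_0^{\tau_0}E\,dt\le\frac C{\gamma\Delta^2}\big[S(0)-S(\tau_0)\big].$$

Thus $S(\tau_0)\le S(0)/(1+x)$, where $x=c_2\gamma\Delta^2/\Lambda^3\le1$ and $c_2=c_2(\nu)>0$. Iterating,

$$S(t)\le(1+x)^{1-t/\tau_0}S(0)\le2e^{-xt/2\tau_0}S(0).$$

This is Eq. (5), with $c_\nu=c_2/2c_1$. ∎

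## IV. Lindblad Spectrum and Dissipative Gap at Weak Interaction

We take PBC and fix $J,\Gamma,\kappa,\phi$. All norms in this section refer to the Fock space of Sec. I. Constants may depend on the fixed parameters, and $C_n$ also on the excitation number $n$. They do not depend on $L$ or $\Delta$. Limits are taken as $\Delta\to0$ and $L\to\infty$. The argument is a weak-coupling limit in the spirit of Davies [21], made uniform in the excitation number by Eq. (S8).

### A. The interaction vertex

The charge $\partial_N=\mathcal N_+-\mathcal N_-$ is self-adjoint and commutes with $\mathcal L$, $D$ and $\mathcal N$. Adding a multiple of $N$ to $H$ therefore changes neither the gap nor Eq. (S8).

We use this freedom to subtract the energy of the dark mode, and to replace $U$ by $\tilde U=\sum_j\tilde n_j\tilde n_{j+1}$. Then $\mathcal L=\mathcal L_0-i\Delta W$ with $W=\partial_{\tilde U}$. The free part $\mathcal L_0$ is now the normal one-body operator with eigenvalues $-\zeta(p)$ for flavor $+$ and $-\bar\zeta(p)$ for flavor $-$. It commutes with $D$.

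Let $n_{j\mu}=a_{j\mu}^\dagger a_{j\mu}$ and $q_j=n_{j+}-n_{j-}$. On the four site states, left and right multiplication of $O$ by $\tilde n_j$ act as

$$s(a_{j+}^\dagger a_{j-}^\dagger+{\rm h.c.})+(\tfrac12-\nu)(n_{j+}+n_{j-})\pm\tfrac12q_j.$$

Hence $W=W_++W_0+W_-$, with $W_-=W_+^\dagger$ and

$$W_+=s\sum_j(q_{j-1}+q_{j+1})a_{j+}^\dagger a_{j-}^\dagger,\qquad W_0=(1-2\nu)\sum_{j,\mu}\mu\,n_{j\mu}n_{j+1,\mu}.\tag{S15}$$

On the sector $\mathcal N=n$, these operators have $O(n)$ bounded entries per row and column. Their norms are therefore at most $C_n$.

The Pauli principle gives a better bound on slowly varying states. For $\psi$ in this sector, we claim

$$\|W_-\psi\|+\|W_0\psi\|\le C_n\|D^{2/3}\psi\|.\tag{S16}$$

Both operators vanish on a configuration unless two excitations of equal flavor are adjacent. It is therefore enough to bound $\sum_x|\psi(x,x+1,\dots)|^2$, where the first two arguments have equal flavor. By antisymmetry and Parseval's identity, this sum equals

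$$\frac1L\sum_K\Big|\sum_{k_1+k_2=K}\frac{e^{ik_2}-e^{ik_1}}2\,\hat\psi(k_1,k_2,\dots)\Big|^2.$$

The prefactor inside has modulus $y=|\sin\frac{k_1-k_2}2|$, and $D\ge\gamma y^2$ on such a momentum state. At fixed $K$, we have $L^{-1}\sum_{y\ne0}y^{-2/3}\le C$. The Cauchy–Schwarz inequality bounds the expression by $C\sum y^{8/3}|\hat\psi|^2$. Summed over the other arguments, this is at most $C\langle\psi,D^{4/3}\psi\rangle$, which proves Eq. (S16).

Since $D\le C_n$ on the sector, Eq. (S16) also holds with $D^{1/2}$. In addition, $|\zeta(p)|\le C|p|$ gives

$$\|\mathcal L_0\psi\|\le C_n\|D^{1/2}\psi\|.\tag{S17}$$

### B. The self-energy on slow states

For $\eta>0$, let $R=(\eta-\mathcal L_0)^{-1}$. Define $\Sigma_\eta$ by adding $\eta$ to the denominator in Eq. (10). By dominated convergence, $\Sigma_\eta\to\Sigma$ as $\eta\to0$. Put $\hat\Sigma=\Sigma\mathcal N_++\bar\Sigma\mathcal N_-$, and define $\hat\Sigma_\eta$ in the same way.

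Fix $n$ and $\eta$. We claim that any sequence of $n$-excitation vectors with $\|\psi\|\le1$, $L\to\infty$ and $\|D^{1/2}\psi\|\to0$ satisfies

$$\|(W_-RW_+-\hat\Sigma_\eta)\psi\|\to0.\tag{S18}$$

First, such states are dilute. A function $f$ on the ring obeys $\max|f|^2\le\|f\|^2/L+2\|f\|\|f'\|$, where $f'$ is its lattice derivative. Apply this to $|\psi|$ as a function of one coordinate. The probability that two excitations lie within distance $r$ is then at most $C_n(r+1)(L^{-1}+\|D^{1/2}\psi\|)$, which tends to zero.

Next fix an integer $m\ge0$, and let $Y_m$ be the $m$-fold commutator of $\mathcal L_0$ with $W_+$. The difference $\mathcal L_0^mW_+-Y_m$ is a bounded operator times $\mathcal L_0$. By Eq. (S17), it vanishes on the sequence in the limit.

The operator $Y_m$ is a translation-invariant sum of finite-range monomials $a^\dagger a^\dagger a^\dagger a$. It replaces one excitation by three nearby ones, while $W_-$ needs three excitations on one bond. On well-separated configurations, $W_-Y_m$ therefore acts as the second quantization of its restriction to one excitation.

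That restriction conserves flavor, and its symbol is a trigonometric polynomial in $p$, independent of $L$ for large $L$. Since $\|D^{1/2}\psi\|\to0$, we may replace the symbol by its value at $p=0$.

This value can be computed on the infinite chain. By Eq. (S15), $W_+$ turns a particle with $p=0$ into two particles with momenta $p,q$ and a hole with momentum $p+q$. After antisymmetrization, the squared amplitude is $2s^2(\cos p-\cos q)^2\,dp\,dq/(2\pi)^2$. The value for flavor $+$ is thus

$$2s^2\int\frac{dp\,dq}{(2\pi)^2}(\cos p-\cos q)^2\big[-\zeta(p)-\zeta(q)-\bar\zeta(p+q)\big]^m.$$

For flavor $-$ it is the complex conjugate.

Finally, $(\eta-\lambda)^{-1}$ is a uniform limit of polynomials in $\lambda$ on the half-disc ${\rm Re}\,\lambda\le0$, $|\lambda|\le C_n$. Since $\mathcal L_0$ is normal, these polynomials approximate $R$ in norm, uniformly in $L$. This proves Eq. (S18).

### C. Dynamics at fixed excitation number

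Let $\mathcal L_{\rm eff}=\mathcal L_0-\Delta^2\hat\Sigma$, and let $\Pi_n$ project on $\mathcal N\le n$. We show that, for fixed $n$ and $x>0$,

$$\sup_{0\le T\le x/\Delta^2}\big\|(e^{T\mathcal L}-e^{T\mathcal L_{\rm eff}})\Pi_n\big\|\to0.\tag{S19}$$

It suffices to treat each sector separately. Take a unit vector $\psi$ with $n$ excitations. Set $\psi_t=e^{t\mathcal L_{\rm eff}}\psi$, and define the dressed vector $\Psi_t=(1-i\Delta RW_+)\psi_t$. Using $\mathcal L_0R=\eta R-1$, the residual $r_t=\mathcal L\Psi_t-\partial_t\Psi_t$ is

$$\begin{aligned}r_t={}&-i\Delta(W_0+W_-)\psi_t-\Delta^2(W_-RW_+-\hat\Sigma)\psi_t-i\Delta\eta RW_+\psi_t\\&+i\Delta RW_+\mathcal L_{\rm eff}\psi_t-\Delta^2(W_++W_0)RW_+\psi_t.\end{aligned}$$

For a unit vector $\chi$, put $\chi_t=e^{(T-t)\mathcal L^*}\chi$. Duhamel's formula reads

$$\langle\chi,e^{T\mathcal L}\Psi_0-\Psi_T\rangle=\int_0^T\langle\chi_t,r_t\rangle\,dt.$$

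Both $\chi_t$ and $\psi_t$ have norm at most 1 and obey the bound (S3) on $[0,T]$. We estimate the five terms of $r_t$ in order, with constants that depend on $n$ and $x$.

1. By Eq. (S16) and $\|D^{2/3}\psi_t\|\le t^{-2/3}$, the first term contributes at most $C|\Delta|T^{1/3}\le C|\Delta|^{1/3}$.

2. In the second term, times $t\le1/|\Delta|$ contribute $o(1)$. At later times $\|D^{1/2}\psi_t\|^2\le|\Delta|$, so Eq. (S18) applies uniformly. The total is at most $C|\Sigma_\eta-\Sigma|+o(1)$.

3. On the sector with $n+2$ excitations, Eq. (S16) gives
$$\|W_-\eta R^*\chi_t\|\le C\|D^{2/3}\eta(\eta+D)^{-1}\chi_t\|\le C\eta^{1/6}\|D^{1/2}\chi_t\|.$$
The third term thus contributes at most $C\eta^{1/6}|\Delta|\sqrt T\le C\eta^{1/6}$.

4. By Eqs. (S16) and (S17), the fourth integrand is at most $C|\Delta|\eta^{-1}\|D^{1/2}\chi_t\|(\|D^{1/2}\psi_t\|+\Delta^2)$. Its integral is $O(|\Delta|/\eta)$.

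5. By Eq. (S16) applied to $\chi_t$, the fifth integrand is at most $C\Delta^2\eta^{-1}\|D^{1/2}\chi_t\|$. Its integral is $O(|\Delta|/\eta)$.

Also $\|\Psi_t-\psi_t\|=O(|\Delta|/\eta)$. The upper limit of the left side of Eq. (S19) is therefore at most $C(\eta^{1/6}+|\Sigma_\eta-\Sigma|)$. Letting $\eta\to0$ proves Eq. (S19).

Applying the same result to $-H$ and taking adjoints gives Eq. (S19) with $\Pi_n$ on the left.

### D. Removing the restriction on the excitation number

For a unit vector $X$, apply the Hilbert-space version of Eq. (S8) from every starting time $t_0\ge0$, and integrate over $t_0$. With Eq. (S3), this gives

$$\int_{\tau_0}^\infty\langle X_t,\mathcal NX_t\rangle\,dt\le\frac C{\Delta^2}.$$

Here we used that $\tau_0$ tends to a positive constant as $\Delta\to0$.

Let $T=x/\Delta^2$. For small $\Delta$ there is a time $t_1\in[\tau_0,T]$ with $\langle X_{t_1},\mathcal NX_{t_1}\rangle\le C/x$. Hence $\|(1-\Pi_n)X_{t_1}\|^2\le C/(xn)$. Using both forms of Eq. (S19),

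$$e^{T\mathcal L}X=e^{(T-t_1)\mathcal L}\,\Pi_n\,e^{t_1\mathcal L}X+O(n^{-1/2})=e^{T\mathcal L_{\rm eff}}\Pi_nX+o(1)+O(n^{-1/2}),$$

uniformly in $X$. Also $\|e^{T\mathcal L_{\rm eff}}(1-\Pi_n)\|\le e^{-Axn}$. Taking $n\to\infty$ last, we obtain

$$\big\|e^{x\mathcal L/\Delta^2}-e^{x\mathcal L_{\rm eff}/\Delta^2}\big\|\to0\qquad\text{for every }x>0.\tag{S20}$$

### E. Proof of Result 2

Take $T=\Delta^{-2}$ and put $\omega=e^{-A-\delta_L^0/\Delta^2}$. By assumption, $\omega$ stays in a compact subset of $(0,1)$.

The traceless operators form the orthogonal complement of the vacuum. On this subspace, $e^{T\mathcal L_{\rm eff}}$ has norm $\omega$, and $e^{T\mathcal L}$ has spectral radius $e^{-T\delta_L}$. Equation (S20) gives $e^{-T\delta_L}\le\omega+o(1)$.

For the reverse inequality, choose a momentum that attains $\delta_L^0$. Restrict both generators to the sector with this total momentum and with $\mathcal N_+-\mathcal N_-=1$. The sector contains exactly one state with a single excitation, and all its other states have at least three.

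In this sector the normal operator $e^{T\mathcal L_{\rm eff}}$ has a simple eigenvalue of modulus $\omega$. The rest of its spectrum has modulus at most $\omega^3$, and the separation $\omega-\omega^3$ is bounded below. By Eq. (S20) and the stability of Riesz projections, $e^{T\mathcal L}$ has an eigenvalue within $o(1)$ of the simple one.

Hence $e^{-T\delta_L}=\omega+o(1)$. Taking logarithms gives Eq. (11). ∎
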